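\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calS}{\mathcal S}
\newcommand{\calA}{\mathcal A}
\newcommand{\calQ}{\mathscr Q}
\newcommand{\Wsp}{\mathscr W}
\newcommand{\Dop}{\mathbf D}
\newcommand{\Sop}{\mathbf S}
\newcommand{\Top}{\mathbf T}
\newcommand{\diff}{\mathrm d}
\newcommand{\dA}{\mathrm{dA}}
\newcommand{\imag}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\Ordo}{\mathrm O}
\newcommand{\dbar}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[A Wiener algebra and planar orthogonal polynomials]
{A Wiener algebra and planar orthogonal polynomials}
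\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hedenmalm proved that the planar orthogonal polynomial of degree $m$ for the
weight $\e^{-2mQ}$, with $Q$ real-analytic near the boundary of the droplet,
has an asymptotic expansion with error $\Ordo(\e^{-\epsilon\sqrt m})$ up to
and across that boundary. A recent addendum improves the error to
$\Ordo(\e^{-\delta m})$. We give a short proof of both statements. Functions
near the boundary are expanded in powers of the Green function, with harmonic
coefficients. In the associated $\ell^1$ norm, all the operator bounds we need
can be checked on monomials. The passage to the true polynomial takes an
integration by parts, the Cauchy-Schwarz inequality, and H\"ormander's
$\dbar$-estimate. It requires neither an approximate Cauchy potential nor the
Bernstein-Walsh lemma.
\end{abstract}
\maketitle

\section{The expansion problem for orthogonal polynomials}

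\subsection{Notation}
For $z=x+\imag y$, put $\dA=\pi^{-1}\diff x\,\diff y$,
$\dbar=\frac12(\partial_x+\imag\partial_y)$, and
$\varDelta=\frac14(\partial_x^2+\partial_y^2)$. The letter $m$ denotes a large
integer. The constants $C$, and those implicit in $\Ordo$ and $\asymp$, depend
only on the potential $Q$ and on choices fixed once and for all. The one
exception is the notation $\Ordo(|z|^k)$, which describes a single function as
$z\to\infty$. Real-analytic functions may be complex-valued, and $0^0=1$.

\subsection{The potential $Q$ and its droplet}
\label{ss:pot}
Fix a real-valued $Q\in C^2(\C)$ with
$Q(z)\ge(1+\varepsilon_0)\log|z|-C$ for some $\varepsilon_0>0$, and put
\[
\langle f,g\rangle_{mQ}:=\int_\C f\bar g\,\e^{-2mQ}\dA,
\qquad \|f\|_{mQ}^2:=\langle f,f\rangle_{mQ}.
\]
We study the monic polynomial $P$ of degree $m$ which is orthogonal to all
polynomials of lower degree.

Let $\check Q$ be the largest subharmonic minorant of $Q$ that grows like
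$\log|z|+\Ordo(1)$ at infinity. It is a standard fact about this obstacle
problem that $\check Q$ is of class $C^{1,1}$ and is harmonic off the compact
\emph{droplet} $\calS:=\{\check Q=Q\}$, see \cite{HM}. Our assumptions are
those of \cite{H1}:

\smallskip
(i) $\calS$ is the closed region bounded by a real-analytically smooth Jordan
curve $\Gamma$;

(ii) near $\Gamma$, the potential $Q$ is real-analytic and $\varDelta Q>0$.

\subsection{Functions attached to the interface}
\label{ss:interface}
Let $\phi$ map $\C\setminus\calS$ conformally onto $\{|\zeta|>1\}$, with
$\phi(\infty)=\infty$ and $\phi'(\infty)>0$. Let $\calQ$ be bounded and
holomorphic off $\calS$, with $\re\calQ=Q$ on $\Gamma$ and $\calQ(\infty)$
real. Both functions continue holomorphically across $\Gamma$, and $\phi$
remains univalent. For small $s>0$ we may therefore form the enlarged exterior
and the collar
\[
\Omega_s:=\phi^{-1}\big(\{|\zeta|>\e^{-s}\}\big),\qquad
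\calA_s:=\phi^{-1}\big(\{\e^{-s}<|\zeta|<\e^{s}\}\big).
\]
We use the coordinates $(t,\theta)$ given by $\phi=\e^{t+\imag\theta}$, so
that $\Gamma=\{t=0\}$. Put
\[
R:=Q-\re\calQ-t,\qquad \Lambda_m:=\phi^m\e^{m\calQ},\qquad
c_m:=\phi'(\infty)^{-m-1}\e^{-m\calQ(\infty)}.
\]
Then
\begin{equation}
|\Lambda_m|^2\e^{-2mQ}=\e^{-2mR}.
\label{eq:weight}
\end{equation}
Off $\calS$ we have $R=Q-\check Q$ by the maximum principle, and hence
\begin{equation}
R>0\ \text{ off }\calS,\qquad
R(z)\ge\varepsilon_0\log|z|-C\ \text{ near infinity}.
\label{eq:Rgrowth}
\end{equation}
The $C^1$ function $Q-\check Q\ge0$ vanishes on $\Gamma$, so $R$ and its
gradient vanish there, while $\varDelta R=\varDelta Q>0$. Thus $R=t^2J$ near
$\Gamma$, with $J$ positive and real-analytic. We write $\hat R:=t\sqrt J$ for
the signed square root of $R$.

\subsection{The coefficient functions}
\label{ss:coeff}
The algorithm of \cite[Subsection 1.7]{H1} solves, order by order in $m^{-1}$,
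the equation
\begin{equation}
\bar F=A\,\dbar\hat R+2B\,\dbar R-m^{-1}\dbar B\qquad\text{near }\Gamma.
\label{eq:master}
\end{equation}
(The functions called $A$ and $B$ there are $(\pi/2)^{1/2}A$ and
$-(2\pi)^{1/2}B$.) The unknowns are formal series $F=\sum_{j\ge0}m^{-j}F_j$,
and likewise for $A$ and $B$. Each $B_j$ is smooth near $\Gamma$, each $A_j$
and $F_j$ is bounded and holomorphic in some $\Omega_s$, and
\[
A(\infty)=0,\qquad F(\infty)=\phi'(\infty).
\]
We show in Section \ref{sec:algo} that there is exactly one such solution, so
our $F_j$ are the coefficient functions of \cite{H1}. Partial sums are written
as $F^{\langle\kappa\rangle}:=\sum_{j=0}^{\kappa}m^{-j}F_j$.

\subsection{Main result}

\begin{thm}[Hedenmalm]
\label{thm:main}
Assume {\rm(i)} and {\rm(ii)}. There are constants $\delta>0$ and
$0<\rho<\sigma$, and a function $\chi\in C^\infty(\C)$ with support in
$\Omega_\sigma$, with $0\le\chi\le1$ and $\chi=1$ on $\Omega_\rho$, such that
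the following holds. The function $\log F_0$ and all the $F_j$ are bounded and
holomorphic in $\Omega_\sigma$. As $m\to+\infty$, uniformly over the integers
$0\le\kappa\le\delta m$, the function
$P^\approx:=c_m\phi^m\e^{m\calQ}F^{\langle\kappa\rangle}$ satisfies
\begin{equation}
\|P-\chi P^\approx\|_{mQ}=\Ordo(c_m\e^{-\kappa}),\qquad
\|\chi P^\approx\|_{mQ}\asymp c_m m^{-\frac14},
\label{eq:mainL2}
\end{equation}
and
\begin{equation}
P=c_m\phi^m\e^{m\calQ}\big(F^{\langle\kappa\rangle}+\Ordo(\e^{-\kappa})\big)
\qquad\text{uniformly on }\Omega_\rho.
\label{eq:mainpt}
\end{equation}
\end{thm}

\begin{rem}
The main theorem of \cite{H1} concerns an index $\kappa\asymp\sqrt m$. Its
error terms are $\Ordo(c_mm^{1/2}\e^{-\epsilon\sqrt m})$ in \eqref{eq:mainL2}
and $\Ordo(m\,\e^{-\epsilon\sqrt m/2})$ in \eqref{eq:mainpt}, the latter on
the union of $\C\setminus\calS$ and a band of width $\asymp m^{-1/4}$ about
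$\Gamma$. This is contained in Theorem \ref{thm:main}, since
$\kappa\ge\epsilon\sqrt m$ for some $\epsilon>0$ and the band lies in
$\Omega_\rho$ for large $m$. The choice $\kappa=\lfloor\delta m\rfloor$ gives
the exponentially small errors of \cite[Theorem 1.2.1]{H2}.
\end{rem}

\subsection{Approach to the proof}
There are two things to do: bound the formal solution of \eqref{eq:master},
and compare it with $P$. We simplify both.

In \cite{H1} and \cite{H2}, the bounds are obtained in supremum norms on
domains in $\C^2$. Szeg\H{o} projection, harmonic extension, and division by a
function vanishing on $\Gamma$ then have to be estimated, and the outcome
depends on the shape of the domains. We use an $\ell^1$ norm in the basis
$t^k\e^{-|n|t+\imag n\theta}$. The projections simply discard coefficients,
division by $t$ shifts them, and the norm is submultiplicative.

For the comparison with $P$, both papers rely on \cite[Section 4]{H1}. There
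an approximate Cauchy potential is built from the error function and a global
modification of $\hat R$, and the terms of a Cauchy-Green formula are estimated
one by one. This is followed by a duality argument, a comparison of leading
coefficients, and three uses of a weighted Bernstein-Walsh lemma. We need none
of these steps. If the cut-off is a function of $\hat R$, the contribution of
$A$ to the orthogonality relations is \emph{exactly} zero, and the remaining
terms are handled by one application of the Cauchy-Schwarz inequality.

\subsection{Organization of the paper}
Section \ref{sec:prel} contains three tools. Equation \eqref{eq:master} is
solved in Section \ref{sec:algo}. In Section \ref{sec:cutoff} we deduce
Theorem \ref{thm:main} from a bound on the coefficients. That bound is proved
in Section \ref{sec:growth}, which does not depend on Section
\ref{sec:cutoff}.

\subsection{Remarks on related work}
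The expansion to any fixed order is due to Hedenmalm and Wennman \cite{HW},
who integrated along a specially constructed foliation. From them we take the
idea of correcting a cut-off approximation by H\"ormander's estimate. Equation
\eqref{eq:master} was found by Hedenmalm \cite{H1}, starting from the
$\dbar$-problem of Its and Takhtajan \cite{IT}, and Section \ref{sec:algo} is a
rearrangement of his algorithm.

The closest work is the addendum \cite{H2}. The exponential error term,
suggested by Wennman, is proved there, and we owe to it the point that only
differentiation should cost analytic radius. Its domains are motivated by a
computation of an absolute Taylor sum akin to \eqref{eq:key} below. It also
treats degrees $n$ with $n/m$ near $1$, which we do not consider. The iteration
along a scale of spaces is classical, see Nirenberg \cite{Nir} and Nishida
\cite{Nis}, and expansions with harmonic coefficients go back to Almansi
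\cite{Alm}. A different route to the fixed-order expansion, which starts from
the leading term in \cite{HW} and from Bergman kernel asymptotics, is developed
by Giandinoto and Wennman \cite{GW}.

\section{Preliminaries}
\label{sec:prel}

\subsection{A vanishing integral}
The following is Cauchy's theorem, averaged over the level curves of $\hat R$.

\begin{lem}
\label{lem:null}
Let $s>0$ be small, and let $\Phi$ be holomorphic in $\Omega_s$ with
$\Phi=\Ordo(|z|^{-2})$. If $w\in C^\infty(\R)$ and $w(\hat R)$ has compact
support in $\calA_s$, then
\[
\int_{\calA_s}\Phi\,w(\hat R)\,\dbar\hat R\,\dA=0.
\]
\end{lem}

\begin{proof}
The set $\Omega_s\cup\{\infty\}$ is simply connected and $\Phi$ has no residue
at infinity, so $\Phi=\Psi'$ for some $\Psi$ holomorphic in $\Omega_s$. Then
\[
\diff\big(\Psi\,w(\hat R)\,\diff\hat R\big)
=\Phi\,w(\hat R)\,\dbar\hat R\;\diff z\wedge\diff\bar z,
\]
and Stokes' theorem applies.
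\end{proof}

\subsection{H\"ormander's estimate}
We use \cite[Theorem 4.4.2]{Hor} in one variable: if $q$ is subharmonic in $\C$
and $f\in L^2(\C,\e^{-q}\dA)$, then $\dbar v=f$ has a distributional solution
with
\begin{equation}
\int_\C\frac{|v|^2\e^{-q}}{(1+|z|^2)^{2}}\,\dA\le\int_\C|f|^2\e^{-q}\,\dA.
\label{eq:Horm}
\end{equation}

\begin{prop}
\label{prop:Horm}
If $m$ is large and $f\in L^\infty(\C)$ vanishes off $\calS$, then $\dbar v=f$
has a solution with $v=\Ordo(|z|^{m-1})$ and $\|v\|_{mQ}\le C\|f\|_{mQ}$.
\end{prop}

\begin{proof}
Take $q=2(m-1)\check Q$. As $\check Q=Q$ on the compact set $\calS$, the
right-hand side of \eqref{eq:Horm} is at most $C\|f\|^2_{mQ}$. The function
\[
(1+|z|^2)^2\e^{q-2mQ}=(1+|z|^2)^2\e^{-2\check Q}\e^{-2m(Q-\check Q)}
\]
is nonincreasing in $m$, and it is bounded on $\C$ once $m\ge1/\varepsilon_0$.
This gives the norm estimate. Near infinity, $v$ is holomorphic and
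$|v|^2|z|^{-2m-2}$ is integrable by \eqref{eq:Horm}, so the Laurent series of
$v$ contains no power $z^k$ with $k\ge m$.
\end{proof}

\subsection{Harmonic monomials and projections}
For $n\in\Z$, put
\[
h_n:=\e^{-|n|t+\imag n\theta}=
\begin{cases}\phi^{\,n},&n\le0,\\ \bar\phi^{\,-n},&n>0.\end{cases}
\]
If $u$ is real-analytic near $\Gamma$ and
$u|_\Gamma=\sum_n a_n\e^{\imag n\theta}$, we write
\[
\Pi_-u:=\sum_{n\le0}a_nh_n,\qquad \Pi_+u:=\sum_{n>0}a_nh_n .
\]
The $a_n$ decay exponentially. Hence $\Pi_-u$ and $\overline{\Pi_+u}$ are
bounded and holomorphic in some $\Omega_s$, and the latter vanishes at
infinity. On $\Gamma$ we have $u=\Pi_-u+\Pi_+u$. We also record that
\begin{equation}
\dbar=\tfrac12\,\overline{(\phi'/\phi)}\,\Dop,\qquad\text{where}\quad
\Dop:=\partial_t+\imag\partial_\theta .
\label{eq:D}
\end{equation}

\section{The algorithm}
\label{sec:algo}

\subsection{The leading term}
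On $\Gamma$ we have $\Dop\hat R=\sqrt J>0$, so $\ell:=\log\Dop\hat R$ is
real-analytic near $\Gamma$. Put
\[
F_0:=\phi'\exp\big(\overline{\Pi_+\ell}\big),\qquad
A_0:=2\phi^{-1}\exp(-\Pi_-\ell),\qquad
\omega:=\frac{\bar F_0}{A_0\,\dbar\hat R}.
\]
By \eqref{eq:D}, $\omega=|\phi|^2\exp(\Pi_+\ell+\Pi_-\ell-\ell)$, and therefore
\begin{equation}
\omega=1\quad\text{on }\Gamma.
\label{eq:omega}
\end{equation}
The only zero of $A_0$ is a simple one at infinity, and
$F_0(\infty)=\phi'(\infty)$. For small $s$, the function $\log F_0$ is bounded
and holomorphic in $\Omega_s$, since $\phi'$ has no zeros in the simply
connected set $\Omega_{2s}\cup\{\infty\}$.

\subsection{The higher order terms}
Let $u$ be real-analytic near $\Gamma$. By \eqref{eq:omega}, the function
$u-\Pi_-u-\omega\Pi_+u$ vanishes on $\Gamma$, so
\begin{equation}
\Sop u:=\frac{u-\Pi_-u-\omega\,\Pi_+u}{4\hat R},\qquad
\Top u:=\frac{\dbar\,\Sop u}{\dbar\hat R}=\frac{\Dop\Sop u}{\Dop\hat R}
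\label{eq:ST}
\end{equation}
are again real-analytic near $\Gamma$. With $u_j:=\Top^j\omega$, we define
\begin{equation}
\begin{gathered}
A_j:=A_0\,\Pi_-u_j,\qquad B_j:=A_0\,\Sop u_j\qquad(j\ge0),\\
F_j:=-F_0\,\overline{\Pi_+u_j}\qquad(j\ge1).
\end{gathered}
\label{eq:ABF}
\end{equation}
This is consistent for $j=0$, because $\Pi_-\omega=1$. Multiplying the identity
$u_j=\Pi_-u_j+\omega\Pi_+u_j+4\hat R\,\Sop u_j$ by $A_0\dbar\hat R$, we get
\[
u_jA_0\,\dbar\hat R=A_j\,\dbar\hat R+\bar F_0\,\Pi_+u_j+2B_j\,\dbar R .
\]
For $j=0$, the left-hand side is $\bar F_0$ and $\Pi_+u_0=0$. For $j\ge1$, the
left-hand side is $\dbar B_{j-1}$ and $\bar F_0\Pi_+u_j=-\bar F_j$. Thus, with
$B_{-1}:=0$,
\begin{equation}
\bar F_j=A_j\,\dbar\hat R+2B_j\,\dbar R-\dbar B_{j-1},\qquad j\ge0.
\label{eq:rec}
\end{equation}
This is equation \eqref{eq:master}. The conditions at infinity hold as well,
since $A_j(\infty)=0$ for all $j$ and $F_j(\infty)=0$ for $j\ge1$.

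\subsection{Uniqueness}
Suppose that two solutions agree below some order, and let $a,b,f$ be the
differences of their coefficients at that order. Then
$\bar f=a\,\dbar\hat R+2b\,\dbar R$ and $a(\infty)=f(\infty)=0$. On $\Gamma$,
this reads $\overline{f/F_0}=a/A_0$ by \eqref{eq:omega}. The left-hand side has
only positive frequencies in $\theta$, and the right-hand side has none. So
$f=a=0$, and then $b=0$.

\section{Cut-off functions and the true polynomial}
\label{sec:cutoff}

\subsection{The cut-off functions}
Fix $\sigma>0$ so small that $R\asymp t^2$ on $\calA_\sigma$ and that Theorem
\ref{thm:growth} below applies. That theorem says that, for some $M>0$, the
$A_j$ and $F_j$ are holomorphic in $\Omega_\sigma$, the $B_j$ are real-analytic
in $\calA_\sigma$, and on these sets
\begin{equation}
A_j,\ B_j,\ F_j=\Ordo\big((Mj)^j\big),\qquad j\ge0.
\label{eq:bounds}
\end{equation}

Let $\eta:\R\to[0,1]$ be smooth, equal to $1$ near $0$, and with support so
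small that $\chi_0:=\eta(\hat R)$ has compact support in $\calA_\sigma$. Extend
$\chi_0$ by zero. Put $\chi:=\chi_0$ on $\calS$ and $\chi:=1$ off $\calS$,
which defines a smooth function. Products with $\chi$, $\chi_0$ or their
derivatives are also extended by zero.

The functions $\chi-\chi_0$, $\dbar\chi_0$ and $\dbar\chi$ vanish off the set
$X:=\{z\in\Omega_\sigma:\chi_0(z)<1\}$, which avoids a neighborhood of
$\Gamma$. By \eqref{eq:Rgrowth} and the choice of $\sigma$, the function $R$
has a positive lower bound on $X$. Fix $\delta>0$ with
\[
2\delta\le\inf_XR\qquad\text{and}\qquad 2\delta\le(\e M)^{-1}.
\]
Since $\e^{-2m_0R}$ is integrable for a fixed $m_0>1/\varepsilon_0$, we have
\begin{equation}
\int_X\e^{-2mR}\dA=\Ordo(\e^{-4\delta m}),\qquad
\|\chi\Lambda_m\|_{mQ}^2=\int_{\Omega_\sigma}\chi^2\e^{-2mR}\dA
\asymp m^{-\frac12}.
\label{eq:mass}
\end{equation}
The second estimate follows from the first, because $R\asymp t^2$ on
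$\calA_\sigma$.

\subsection{Approximate orthogonality}
From now on, $A$, $B$ and $F$ denote the finite sums
\[
A:=A^{\langle N\rangle},\qquad B:=B^{\langle N-1\rangle},\qquad
F:=F^{\langle N\rangle},\qquad\text{where }N:=\lfloor2\delta m\rfloor .
\]
With $E:=2m^{-N}B_N\dbar R$, summation of \eqref{eq:rec} gives, on
$\calA_\sigma$,
\begin{equation}
\bar F\e^{-2mR}=A\,\e^{-2m\hat R^2}\dbar\hat R
-m^{-1}\dbar\big(B\e^{-2mR}\big)+E\,\e^{-2mR}.
\label{eq:trunc}
\end{equation}
For $1\le j\le N$ we have $(Mj/m)^j\le(Mj/m)\,\e^{1-j}\le\e^{-j}$. By
\eqref{eq:bounds}, it follows that $B$ and $F$ are $\Ordo(1)$, that
$E=\Ordo(\e^{-2\delta m})$, and that on $\Omega_\sigma$,
\begin{equation}
F^{\langle\kappa\rangle}=F+\Ordo(\e^{-\kappa}),\qquad
F^{\langle\kappa\rangle}=F_0+\Ordo(m^{-1}),\qquad 0\le\kappa\le N.
\label{eq:tails}
\end{equation}

\begin{prop}
\label{prop:orth}
For every polynomial $g$ of degree less than $m$,
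\[
|\langle g,\chi\Lambda_mF\rangle_{mQ}|\le C\e^{-2\delta m}\|g\|_{mQ}.
\]
\end{prop}

\begin{proof}
The function $G:=g/\Lambda_m$ is holomorphic in $\Omega_\sigma$, and
$GA=\Ordo(|z|^{-2})$. Multiply \eqref{eq:trunc} by $\chi_0G$ and integrate. The
first term on the right contributes nothing, by Lemma \ref{lem:null} with
$w(x)=\eta(x)\e^{-2mx^2}$. In the second term we integrate by parts. In view of
\eqref{eq:weight}, the result is
\begin{align*}
\langle g,\chi\Lambda_mF\rangle_{mQ}
&=\int_{\Omega_\sigma}\chi\,G\bar F\,\e^{-2mR}\dA\\
&=\int_{\Omega_\sigma}G\,\Big[(\chi-\chi_0)\bar F+m^{-1}B\,\dbar\chi_0
+\chi_0E\Big]\e^{-2mR}\dA .
\end{align*}
The first two terms in the bracket are $\Ordo(1)$ and vanish off $X$, and the
third is $\Ordo(\e^{-2\delta m}\chi)$. By \eqref{eq:mass}, the bracket has norm
$\Ordo(\e^{-2\delta m})$ in $L^2(\Omega_\sigma,\e^{-2mR}\dA)$. The norm of $G$
in that space is at most $\|g\|_{mQ}$, and the Cauchy-Schwarz inequality
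finishes the proof.
\end{proof}

\subsection{The proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The assertions about $\log F_0$ and the $F_j$ are part of Theorem
\ref{thm:growth}. By Proposition \ref{prop:Horm} and \eqref{eq:mass}, the
equation $\dbar v=\Lambda_mF\,\dbar\chi$ has a solution with
\[
v=\Ordo(|z|^{m-1}),\qquad \|v\|_{mQ}=\Ordo(\e^{-2\delta m}).
\]
Since $F(\infty)=\phi'(\infty)$, we have
$\Lambda_mF=c_m^{-1}z^m+\Ordo(|z|^{m-1})$. The entire function
\[
g:=\chi\Lambda_mF-v-c_m^{-1}P
\]
is therefore a polynomial of degree less than $m$. In particular it is
orthogonal to $P$, and Proposition \ref{prop:orth} gives
\[
\|g\|_{mQ}^2=\langle g,\chi\Lambda_mF\rangle_{mQ}-\langle g,v\rangle_{mQ}
\le C\e^{-2\delta m}\|g\|_{mQ}.
\]
Hence
\begin{equation}
\|c_m^{-1}P-\chi\Lambda_mF\|_{mQ}\le\|g\|_{mQ}+\|v\|_{mQ}
=\Ordo(\e^{-2\delta m}).
\label{eq:L2}
\end{equation}
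Let $0\le\kappa\le\delta m$. Both claims in \eqref{eq:mainL2} now follow from
\eqref{eq:L2}, \eqref{eq:tails} and \eqref{eq:mass}, since $|F_0|\asymp1$ on
$\Omega_\sigma$.

For the pointwise estimate, fix $0<\rho<\sigma/2$ so small that $\chi=1$ and
$R\le\delta$ on $\calA_{2\rho}$. The function $H:=P/(c_m\Lambda_m)-F$ is
holomorphic in $\Omega_\sigma\cup\{\infty\}$, and by \eqref{eq:weight} and
\eqref{eq:L2},
\[
\int_{\calA_{2\rho}}|H|^2\dA
\le\e^{2\delta m}\int_{\calA_{2\rho}}|H|^2\e^{-2mR}\dA
=\Ordo(\e^{-2\delta m}).
\]
The mean value inequality on disks of a fixed radius gives
$H=\Ordo(\e^{-\delta m})$ on the curve $\{t=-\rho\}$, and the maximum principle
extends this bound to $\Omega_\rho$. Together with \eqref{eq:tails}, this
proves \eqref{eq:mainpt}.
\end{proof}

\section{Growth analysis of the coefficients}
\label{sec:growth}

\subsection{A scale of Wiener algebras}
For small $s>0$, let $\Wsp_s$ consist of the functions on $\calA_s$ of the form
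\[
u=\sum_{k\ge0,\ n\in\Z}a_{k,n}\,t^kh_n,\qquad\text{with}\quad
\|u\|_s:=\sum_{k,n}|a_{k,n}|\,s^k\e^{|n|s}<+\infty .
\]
We have $|t^kh_n|\le s^k\e^{|n|s}$, even for complex $t,\theta$ with
$|t|+|\im\theta|<s$. So $u$ is real-analytic in $\calA_s$ with
$|u|\le\|u\|_s$, and the series may be differentiated term by term. The
$a_{k,n}$ are determined by $u$, whose $n$-th Fourier coefficient in $\theta$
is $\e^{-|n|t}\sum_ka_{k,n}t^k$. Thus $\Wsp_s$ is a weighted $\ell^1$ space,
and its norm increases with $s$.

\begin{lem}
\label{lem:algebra}
The spaces $\Wsp_s$ have the following properties.
\begin{enumerate}
\item[(a)] $\|\Pi_\pm u\|_s\le\|u\|_s$, and the series $\Pi_\pm u$ converge
uniformly on $\Omega_s$, where $|\Pi_\pm u|\le\|u\|_s$.
\item[(b)] If $u=0$ on $\Gamma$, then $\|u/t\|_s=\|u\|_s/s$.
\item[(c)] $\|uv\|_s\le\|u\|_s\|v\|_s$.
\item[(d)] $\|\Dop u\|_s\le2\|u\|_{s'}/(s'-s)$ for $s<s'$.
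\item[(e)] A function which is real-analytic near $\Gamma$ lies in $\Wsp_s$ for
all small $s$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $u|_\Gamma=\sum_na_{0,n}\e^{\imag n\theta}$, the operators $\Pi_\pm$ keep
some of the terms with $k=0$ and discard all others. As $|h_n|\le\e^{|n|s}$ on
$\Omega_s$, this gives (a). If $u=0$ on $\Gamma$, there are no terms with
$k=0$, which gives (b).

It is enough to check (c) and (d) on the monomials $t^kh_n$. Expanding the
exponential in its power series, we see that
\begin{equation}
\|t^k\e^{pt}h_n\|_s=s^k\e^{(|p|+|n|)s},\qquad p\in\R.
\label{eq:key}
\end{equation}
Now $h_nh_l=\e^{-pt}h_{n+l}$ with $p=|n|+|l|-|n+l|\ge0$. By \eqref{eq:key}, the
product of $t^kh_n$ and $t^jh_l$ has norm exactly $s^{k+j}\e^{(|n|+|l|)s}$,
which gives (c). Next,
\[
\Dop(t^kh_n)=k\,t^{k-1}h_n-(|n|+n)\,t^kh_n .
\]
The function $\lambda(s):=s^k\e^{|n|s}$ is positive and convex, so
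$\|\Dop(t^kh_n)\|_s\le2\lambda'(s)\le2\lambda(s')/(s'-s)$, which gives (d).

In (e), the function extends to be bounded and holomorphic for $|t|<r$ and
$|\im\theta|<r$, for some $r>0$. By Cauchy's estimates, it equals
$\sum b_{k,n}t^k\e^{\imag n\theta}$ with $|b_{k,n}|\,r^{k}\e^{|n|r}$ bounded.
By \eqref{eq:key}, $\|t^k\e^{\imag n\theta}\|_s=s^k\e^{2|n|s}$, so this series
converges in $\Wsp_s$ for $s<r/2$.
\end{proof}

\subsection{The growth estimate}

\begin{thm}
\label{thm:growth}
For every sufficiently small $\sigma>0$, the function $\log F_0$ is bounded and
holomorphic in $\Omega_\sigma$, all the $A_j$ and $F_j$ are holomorphic in
$\Omega_\sigma$, and all the $B_j$ are real-analytic in $\calA_\sigma$.
Moreover, there is an $M>0$ such that $A_j$, $B_j$ and $F_j$ are
$\Ordo((Mj)^j)$ on these sets, uniformly in $j\ge0$.
\end{thm}

\begin{proof}
Take $\sigma$ so small that $A_0$ and $\log F_0$ are bounded and holomorphic in
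$\Omega_\sigma$, and that $\omega$, $t/\hat R$ and $1/\Dop\hat R$ belong to
$\Wsp_{2\sigma}$, as we may by Lemma \ref{lem:algebra}(e). Apply the lemma to
the formulas \eqref{eq:ST}. Parts (a)--(c) give
\[
\|\Sop u\|_s\le C\|u\|_s,\qquad \sigma\le s\le2\sigma,
\]
and then (c) and (d) give
\[
\|\Top u\|_s\le\frac{C}{s'-s}\,\|u\|_{s'},\qquad \sigma\le s<s'\le2\sigma .
\]
Passing from $2\sigma$ to $\sigma$ in $j$ steps of length $\sigma/j$, we obtain
\[
\|u_j\|_\sigma=\|\Top^j\omega\|_\sigma\le(Mj)^j\|\omega\|_{2\sigma},
\qquad M:=C/\sigma .
\]
The theorem now follows from \eqref{eq:ABF}, by part (a) for $A_j$ and $F_j$,
and by the bound on $\Sop$ for $B_j$.
\end{proof}

This establishes \eqref{eq:bounds}, and the proof of Theorem \ref{thm:main} is
complete.

\end{document}
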